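\documentclass[a4paper, 11pt]{article}
\title{A direct construction of the equivariant weight complex\\ of real algebraic varieties with action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Ho}{Ho\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sch}{\mathbf{Sch}_c^G(\RR)}
\newcommand{\Comp}{\mathbf{Comp}^G(\RR)}
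\newcommand{\V}{\mathbf{V}^G(\RR)}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Priziac's theorem on the existence and uniqueness of the equivariant weight complex of real algebraic varieties with a finite group action. The complex is defined by a formula: it comes from a Godement resolution of semialgebraic cochains, with stalks taken at function fields. Functoriality, acyclicity and additivity then hold at the chain level, and the nonsingular case follows by induction on the dimension.

Uniqueness is reduced to extending a morphism between two functors that are already defined on all varieties. We use neither the extension criterion of Guill\'en and Navarro Aznar nor the existence of McCrory and Parusi\'nski's weight complex.
\end{abstract}

\section{Introduction}

The weight filtration of P. Deligne (\cite{Del}) relates the rational cohomology of a complex algebraic variety to that of nonsingular projective varieties. B. Totaro (\cite{Tot}) found a counterpart for real algebraic varieties and $\ZZ_2$-coefficients. C. McCrory and A. Parusi\'nski (\cite{MCP}) obtained it from a filtered complex, the weight complex, which is the unique acyclic and additive extension of the canonically filtered semialgebraic chains of nonsingular projective varieties. F. Priziac added the action of a finite group $G$ in \cite{Pri-CA}. In \cite{Pri} Theorem 3.16, he proved the existence and uniqueness of an equivariant weight complex $\Omega C^G_*$, which filters the equivariant homology.

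The proofs in \cite{MCP}, \cite{Pri-CA} and \cite{Pri} rest on the extension criterion of F. Guill\'en and V. Navarro Aznar (\cite{GNA} Th\'eor\`eme 2.2.2), or on an equivariant version of it. There, the value on a variety is defined from a cubical hyperresolution (\cite{GNPP}), and the main work is to prove that this choice does not matter and that the result is functorial. T. Murayama (\cite{Mur}) carries this method to other categories of spaces. J. Kuijper (\cite{Kui}) proves an $\infty$-categorical counterpart of the criterion, by comparing hypersheaves for topologies generated by blow-ups, and applies it to weight filtrations. The geometric filtration of \cite{MCP} is defined at the chain level, but its identification with the weight complex uses the criterion and a theorem of Mikhalkin.

In this paper, we prove Priziac's theorem directly (theorem \ref{main}). We define the weight complex of $X$ as the dual of a product over the scheme-theoretic points of $X$ (definition \ref{def_W}). No resolution of $X$ is chosen. The result is a functor to bounded filtered complexes, so $G$ acts on it, and it is additive because the points of $X$ are those of a closed subvariety together with those of its complement. It remains to compute it on nonsingular compact varieties, which takes a few lines (proposition \ref{nonsing}).

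For uniqueness, the two functors to be compared are already given, so only a morphism has to be extended. For this it is enough that every finite diagram has some cubical resolution (lemma \ref{cubical}), and we need no comparison theorem for hyperresolutions. Beyond standard facts on schemes and on semialgebraic chains, we rely on Poincar\'e duality and on the three classical results stated in theorem \ref{classical}.

Several ingredients are borrowed. The resolution of section \ref{sect_weight} is R. Godement's (\cite{God}); see \cite{RR} for general sites. It is well known that weight filtrations come from descent for proper maps that are surjective on field-valued points (\cite{GS}, \cite{Kui}). The induction in proposition \ref{nonsing} is a simple case of the Brown--Gersten type argument of V. Voevodsky (\cite{Voe} Theorem 3.2, see also \cite{Kui}). Lemma \ref{blowup} comes from the proof of \cite{MCP} Theorem 1.1, and the use of graphs to compactify morphisms is as in \cite{GS} and \cite{GNA}. The construction in lemma \ref{cubical}, and the device of resolving a diagram formed by two resolutions, go back to \cite{GNPP} Expos\'e I. The functor $L$ is the one used in \cite{Pri}. Our contribution is the explicit bounded complex, and the short route through these ideas that it allows. All the borrowed lemmas are proved below.
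\\

Section \ref{sect_prelim} fixes the framework. In section \ref{sect_weight}, we construct the weight complex with action. Section \ref{sect_morph} deals with the extension of morphisms. In section \ref{sect_equiv}, we apply group homology and obtain the main theorem and the equivariant weight filtration.

\section{Real algebraic varieties with action} \label{sect_prelim}

Let $G$ be a finite group.

In this section, we define the categories and the properties that appear in the main theorem, and we prove two preliminary lemmas.

\subsection{Filtered complexes and rectified functors} \label{subsect_rect}

A variety is a reduced separated scheme of finite type over $\RR$. It is compact if it is proper over $\RR$. Subvarieties and inverse images carry their reduced structure, and $\dim \emptyset = -1$. A $G$-variety is a variety with an action of $G$ for which each orbit lies in an affine open subset.

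\begin{de} We write $\Sch$ for the category of $G$-varieties and equivariant proper morphisms. Its full subcategories of compact varieties and of nonsingular projective varieties are $\Comp$ and $\V$.

A pair $(X,Y)$ consists of a $G$-variety $X$ and a closed $G$-stable subvariety $Y$. A morphism of pairs $(X',Y') \to (X,Y)$ is a morphism $f : X' \to X$ of $\Sch$ with $f^{-1}(Y) = Y'$. If it induces an isomorphism $X' \setminus Y' \to X \setminus Y$, the square formed by $Y'$, $X'$, $Y$ and $X$ is called an acyclic square.
\end{de}

We consider chain complexes with a finite increasing filtration. The bounded ones over $\ZZ_2[G]$ form the category $\mathcal{C}^G$, and the bounded above ones over $\ZZ_2$ form the category $\mathcal{C}_-$. The letter $\A$ denotes either category. A quasi-isomorphism of $\A$ is a morphism that is an isomorphism on the homology of each term of the filtration, or equivalently on the page $E^1$. An object is acyclic if it is quasi-isomorphic to $0$.

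An index category is a finite category whose objects can be numbered so that every arrow other than an identity strictly decreases the number. Diagrams are always indexed by such categories. We write $\Ho(\A^I)$ for the category of diagrams of type $I$ in $\A$, localised at the objectwise quasi-isomorphisms.

A cube is an ordered set $\square = \{0<1\}^r$ with $r \geq 1$, and $t$ denotes its terminal vertex. The simple complex $\s K$ of a diagram $K : \square \to \A$ is its iterated mapping cone, filtered termwise. Let $K^\circ$ be the restriction of $K$ to $\square \setminus \{t\}$ and $\s K^\circ$ its total complex. Then $\s K$ is the cone of a natural morphism
$$\varepsilon : \s K^\circ \longrightarrow K_t.$$
These operations preserve quasi-isomorphisms, so they pass to the localised categories of diagrams.

A diagram in $\Ho \A$ has no simple complex. This is why the uniqueness in \cite{Pri} is proved for $\Phi$-rectified functors, with a natural additivity isomorphism. We work with the same class of functors (\cite{GNA} section 1.6).

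\begin{de} A rectified functor $E : \mathbf{B} \to \Ho \A$ is a family of functors $\mathbf{B}^I \to \Ho(\A^I)$, one for each index category $I$, compatible with changes of index category up to coherent isomorphisms, which we omit. In particular, if a morphism $f$ of diagrams of type $I$ is viewed as a diagram of type $I \times \{0<1\}$, the arrow underlying its image is $E(f)$. A morphism of rectified functors is a family of natural transformations compatible with changes of index category.

A rectified functor $E$ on $\Comp$ or $\Sch$ is acyclic if $\s E(D)$ is acyclic for each acyclic square $D$. A rectified functor $E$ on $\Sch$ is additive if it comes with an isomorphism
$$\alpha : \s E(Y \to X) \longrightarrow E(X \setminus Y)$$
of rectified functors on the category of pairs.
\end{de}

Every functor $\mathbf{B} \to \A$ defines a rectified functor. An additive functor is acyclic, because $\s E(D)$ is the cone of $\s E(Y' \to X') \to \s E(Y \to X)$.

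For an additive functor, the pair $(\emptyset, \emptyset)$ shows that $E(\emptyset)$ is acyclic. The composite $E(X) \to \s E(\emptyset \to X) \to E(X)$ is then an automorphism of $E$. After composing $\alpha$ with its inverse, we always assume that it is the identity.

\subsection{Resolution and compactification}

\begin{theo} \label{classical}
\begin{enumerate}
\item {\rm (Functorial resolution, \cite{Kol} chapter 3)} Every projective $G$-variety is the target of an equivariant birational morphism from a nonsingular projective $G$-variety.
\item {\rm (Chow--Hironaka lemma, \cite{Hir} pp. 144--145, \cite{GNA} (2.1.3))} Let $Z \to M$ be a birational morphism of irreducible compact varieties, with $M$ nonsingular. Some composite $M' \to M$ of blow-ups along nonsingular nowhere dense centres factors through $Z$.
\item {\rm (Nagata's theorem, see \cite{Con})} Every variety is an open subvariety of a compact variety.
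\end{enumerate}
\end{theo}

A compactification of a diagram $U$ in $\Sch$ is a diagram of compact pairs $(X,Y)$ with $X \setminus Y = U$. We do not require $U$ to be dense.

\begin{lem} \label{compactif} Every diagram in $\Sch$ has a compactification. Let $f : U' \to U$ be a morphism of diagrams, and let $(X',Y')$ and $(X,Y)$ be compactifications of $U'$ and $U$. Then $U'$ has a compactification with morphisms of pairs to $(X',Y')$ and $(X,Y)$ that induce the identity and $f$ respectively.
\end{lem}

\begin{proof} First let $U$ be a single $G$-variety. Embed the quotient $U/G$ as an open subvariety of a compact variety $B$. By Zariski's main theorem, $U$ is open in a variety $N$ finite over $B$. Take the closure of the image of $u \mapsto (gu)_{g \in G}$ in the fibre product over $B$ of $|G|$ copies of $N$. It contains $U$ as an open subset, and $G$ acts on it by permuting the factors. As it is finite over $B$, it is a compact $G$-variety.

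Now let $U$ be a diagram. Compactify each $U_j$ in some $Z_j$, and let $X_i$ be the closure of $U_i$ in $\prod_{i \to j} Z_j$, the product being over all arrows with source $i$. The projections make $X$ a diagram. For an arrow $i \to j$, the open subset $U_i$ is dense in the inverse image of $U_j$ in $X_i$. It is also closed in it, being proper over $U_j$, so the two are equal. Hence $(X, X \setminus U)$ is a diagram of pairs.

For the last statement, take the closure of the graph of $f$ in $X' \times X$ and use the same argument.
\end{proof}

\subsection{Semialgebraic chains}

Let $C_*(X)$ be the complex of semialgebraic chains with closed supports and $\ZZ_2$-coefficients of $X(\RR)$ (\cite{MCP} Appendix). It is functorial for proper morphisms and vanishes outside the degrees $0, \ldots, \dim X$. Its homology $H_*(X)$ is the Borel--Moore homology of $X(\RR)$, which is finite-dimensional. For $Y$ closed in $X$, restriction of chains gives a natural exact sequence
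\begin{equation} \label{ses_chains}
0 \to C_*(Y) \to C_*(X) \to C_*(X \setminus Y) \to 0.
\end{equation}

The term $F^{can}_p C_*$ of the canonical filtration consists of all chains in degrees $k > -p$, of the cycles in degree $-p$, and of $0$ in lower degrees. Its homology is $H_k$ for $k \geq -p$ and $0$ for $k < -p$.

By a blow-up square we mean the square formed by a connected compact nonsingular variety $M$, a nonsingular closed subvariety $N \neq M$, the blow-up $\pi : \widetilde{M} \to M$ along $N$, and $\widetilde{N} = \pi^{-1}(N)$.

\begin{lem} \label{blowup} For every blow-up square and every $p$, the total complex of
$$F^{can}_p C_*(\widetilde{N}) \to F^{can}_p C_*(N) \oplus F^{can}_p C_*(\widetilde{M}) \to F^{can}_p C_*(M)$$
is acyclic.
\end{lem}

\begin{proof} On real points, $\pi$ is a map of closed manifolds that is a homeomorphism outside subsets of smaller dimension, so $\pi_*[\widetilde{M}] = [M]$. Thus $\pi_*(\pi^* a \cap [\widetilde{M}]) = a \cap [M]$ for every cohomology class $a$, and $\pi_*$ is surjective by Poincar\'e duality. The Mayer--Vietoris sequence deduced from \eqref{ses_chains} therefore breaks into exact sequences
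$$0 \to H_k(\widetilde{N}) \to H_k(N) \oplus H_k(\widetilde{M}) \to H_k(M) \to 0.$$
Taking the homology of the three complexes in the statement gives, in each degree, either this sequence or zeros. So the spectral sequence of the double complex vanishes at page two.
\end{proof}

\section{Weight complex with action} \label{sect_weight}

In this section, we construct the weight complex. The group plays no part until theorem \ref{th_W}, where it acts by functoriality.

\subsection{The Godement resolution over function fields}

A presheaf is a contravariant functor from compact varieties to $\ZZ_2$-vector spaces. Exactness and cokernels are understood objectwise.

Let $K$ be a function field, that is, a finitely generated extension of $\RR$. A model of $K$ is an irreducible compact variety $Z$ with an identification $\RR(Z) = K$. Any two models are dominated by a third, namely the closure of $\Spec K$ in their product. We define the stalk of a presheaf $P$ at $K$ as the filtered colimit over all models
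$$P_K := \varinjlim_Z P(Z).$$
It is an exact functor of $P$. If $K \subset K'$ and $Z$ is a model of $K$, the morphism $\Spec K' \to Z$ extends uniquely to every sufficiently large model of $K'$. This gives functorial maps $P_K \to P_{K'}$.

\begin{de} For any variety $X$, put
$$TP(X) := \prod_{x \in X} P_{\kappa(x)},$$
where $x$ runs over all points of the scheme $X$ and $\kappa(x)$ is the residue field. For $f : X' \to X$, the component of $f^* s$ at $x'$ is the image of $s_{f(x')}$ in $P_{\kappa(x')}$.

For $X$ compact, the closure of $x$ is a model of $\kappa(x)$, and restriction to these closures defines a morphism of presheaves $P \to TP$. Let $QP$ be its cokernel, and put
$$\R^n P := T Q^n P \qquad (n \geq 0).$$
The composites $T Q^n P \to Q^{n+1} P \to T Q^{n+1} P$ make $\R^* P$ a complex of presheaves, augmented by $P \to \R^0 P$.
\end{de}

\begin{lem} \label{godement}
\begin{enumerate}
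\item For every $K$, the sequence $0 \to P_K \to (\R^0 P)_K \to (\R^1 P)_K \to \cdots$ is exact.
\item For every variety $X$, the functor $P \mapsto \R^n P(X)$ is exact.
\item If $P$ vanishes on varieties of dimension $< j$, then $\R^n P$ vanishes on varieties of dimension $< n + j$.
\end{enumerate}
\end{lem}

\begin{proof} Taking the component at the generic point of each model defines a map $e : (TP)_K \to P_K$, which is left inverse to $P_K \to (TP)_K$. Hence
$$(TP)_K \cong P_K \oplus (QP)_K,$$
naturally in $P$. Applying this to each $Q^n P$ gives 1.

Suppose that $P \mapsto (Q^n P)_K$ is exact for all $K$, as it is for $n = 0$. Products are exact, so $P \mapsto TQ^n P(X)$ is exact. Then so are $P \mapsto (TQ^n P)_K$ and its direct summand $P \mapsto (Q^{n+1} P)_K$. This proves 2 by induction.

Suppose that the stalks of $P$ vanish in transcendence degree $< j$, and let $K$ have transcendence degree $\leq j$. On a model of $K$, only the generic point contributes to $TP$. So $e$ is bijective and $(QP)_K = 0$. By induction, the stalks of $Q^n P$ vanish in transcendence degree $< n + j$, which gives 3.
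\end{proof}

For a complex of presheaves $P^*$ in degrees $\geq 0$, we write $\R P^*$ for the total complex of $\R^* P^*$. By lemma \ref{godement}, the augmentation $P^* \to \R P^*$ is a quasi-isomorphism on every stalk. So far, the differential of $\R P^*(X)$ is defined only for $X$ compact.

\begin{prop} \label{additive} The complex $\R P^*$ extends, naturally in $P^*$, to a contravariant functor on all varieties and proper morphisms. For $Y$ closed in $X$, extension by zero and restriction form an exact sequence of complexes
\begin{equation} \label{ses_R}
0 \to \R P^*(X \setminus Y) \to \R P^*(X) \to \R P^*(Y) \to 0,
\end{equation}
natural for morphisms of pairs.
\end{prop}

\begin{proof} Each term is a product over points, so \eqref{ses_R} is a natural exact sequence of graded vector spaces. Given a compactification $(X,Y)$ of $U$, we equip $\R P^*(U)$ with the differential of the kernel of $\R P^*(X) \to \R P^*(Y)$. Morphisms of compact pairs then induce morphisms of complexes.

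By lemma \ref{compactif} for the trivial group, it follows that $f^*$ is a morphism of complexes for every proper morphism $f$ and any choice of compactifications. The case $f = \mathrm{id}$ shows that the differential does not depend on the choice. Finally, a compact variety containing $X$ as an open subset also compactifies $X \setminus Y$, so extension by zero commutes with the differentials.
\end{proof}

\subsection{The nonsingular compact case}

\begin{prop} \label{nonsing} Suppose that $P^*$ takes finite disjoint unions to direct sums, and blow-up squares to squares with acyclic total complex. Then $P^*(M) \to \R P^*(M)$ is a quasi-isomorphism for every compact nonsingular variety $M$.
\end{prop}

\begin{proof} By \eqref{ses_R}, the complex $\R P^*$ also satisfies the two hypotheses. Hence so does the cone $D^*$ of $P^* \to \R P^*$, whose stalks are acyclic. We show that $D^*(M)$ is acyclic by induction on $\dim M$, starting from $D^*(\emptyset) = 0$. We may assume that $M$ is connected.

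Let $c \in H^k(D^*(M))$. The stalk of $D^*$ at $\RR(M)$ is acyclic, so $c$ vanishes on some model $Z \to M$. By the Chow--Hironaka lemma, it vanishes on an iterated blow-up $M' \to M$ with nonsingular centres. At each step, the centre and the exceptional divisor are compact, nonsingular and of dimension $< \dim M$, so $D^*$ is acyclic on both. Each blow-up therefore induces an isomorphism on the cohomology of $D^*$, and $c = 0$.
\end{proof}

\subsection{The weight complex}

We write $^\vee$ for the dual of a $\ZZ_2$-vector space.

\begin{de} \label{def_W} For $p \in \ZZ$, let $P_p^*$ be the complex of presheaves $(F^{can}_p C_*)^\vee$. For any variety $X$, put
$$\W_p C_*(X) := \left( \R P_p^*(X) \right)^\vee.$$
\end{de}

The morphisms $P_p^* \to P_{p-1}^*$ are surjective, so lemma \ref{godement} gives inclusions $\W_{p-1} C_*(X) \subset \W_p C_*(X)$. They are equalities for $p > 0$. The presheaf $P_p^j$ is zero for $j < \max(0,-p)$, and it vanishes on varieties of dimension $< j$. By lemma \ref{godement} again,
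\begin{equation} \label{bounds}
\W_p C_k(X) = 0 \quad \text{unless} \quad \max(0,-p) \leq k \leq \dim X.
\end{equation}
We obtain a bounded complex $\W_0 C_*(X)$ with a finite filtration, which we denote by $\W C_*(X)$.

\begin{theo} \label{th_W} The functor $\W C_* : \Sch \to \mathcal{C}^G$ is additive and acyclic. On compact nonsingular $G$-varieties, it is linked to $F^{can} C_*$ by natural quasi-isomorphisms of $\mathcal{C}^G$.
\end{theo}

\begin{proof} By proposition \ref{additive}, $\W C_*$ is a functor on varieties and proper morphisms. So $G$ acts on $\W C_*(X)$, and all the natural maps below are equivariant. The duals of \eqref{ses_R} are exact sequences
$$0 \to \W_p C_*(Y) \to \W_p C_*(X) \to \W_p C_*(X \setminus Y) \to 0.$$
They give a natural quasi-isomorphism $\s \W C_*(Y \to X) \to \W C_*(X \setminus Y)$. This proves additivity, and acyclicity follows.

For $M$ compact, the dual of the augmentation and the biduality map give natural morphisms, compatible with the inclusions as $p$ varies,
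$$\W_p C_*(M) \longrightarrow \left( F^{can}_p C_*(M) \right)^{\vee\vee} \longleftarrow F^{can}_p C_*(M).$$
The second is a quasi-isomorphism because $H_*(M)$ is finite-dimensional. For $M$ nonsingular, so is the first, by lemma \ref{blowup} and proposition \ref{nonsing}.
\end{proof}

\begin{ex} Let $X$ be an irreducible compact curve. Its normalisation $M$ dominates every model of $\RR(X)$. The only term of $\R P_{-1}^*(X)$ that can be non-zero is $(P_{-1}^1)_{\RR(X)} = H_1(M)^\vee$. So $\W_{-1} C_*(X)$ is $H_1(M)$, placed in degree $1$.
\end{ex}

\section{Extension of morphisms} \label{sect_morph}

In this section, we extend a morphism of rectified functors from $\V$ to $\Comp$, and then to $\Sch$.

\subsection{Compact varieties}

\begin{de} Let $X$ be a diagram of type $I$ in $\Comp$. A resolution of $X$ is a diagram $\widehat{X}$ of type $I \times \square$ in $\Comp$, for some cube $\square$, such that
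\begin{itemize}
\item its restriction to $I \times \{t\}$ is $X$,
\item its restriction $\widehat{X}^\circ$ to $I \times (\square \setminus \{t\})$ lies in $\V$,
\item $\s E(\widehat{X}_i)$ is acyclic for every $i \in I$ and every acyclic rectified functor $E$.
\end{itemize}
\end{de}

\begin{lem} \label{cubical} Every diagram in $\Comp$ has a resolution.
\end{lem}

\begin{proof} We use induction on $n = \max_i \dim X_i$, for all index categories at once. For $n = -1$, take the identity of the empty diagram. Let $n \geq 0$.

We first construct a morphism $\pi : M \to X$ with $M$ in $\V$. Consider the generic points of the $n$-dimensional components of the $X_j$, and their images in $X_i$ under all arrows $j \to i$. Let $\eta_i$ be the disjoint union of the spectra of the residue fields of these finitely many points of $X_i$. The $\eta_i$ form a diagram of $G$-schemes over $X$. We choose $M_i$ in $\V$, with scheme of generic points $\eta_i$, so that
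$$\eta_i \longrightarrow X_i \times \prod_{i \to j,\ j \neq i} M_j$$
extends to $M_i$. This is done in the order of the numbering of $I$, so the $M_j$ are already known. Taking the closure of a graph and using Chow's lemma gives such a projective variety $N$ without action. We then take for $M_i$ an equivariant resolution of the closure of $\eta_i \to N^{|G|}$, $x \mapsto (gx)_{g \in G}$. The extended morphisms are equivariant and compatible with composition, because they are so on the dense subschemes $\eta_i$.

The $n$-dimensional components of $M_i$ map birationally and bijectively to those of $X_i$, and the other components have smaller dimension. So the complement $Z_i$ of the largest open subset over which $\pi_i$ is an isomorphism has dimension $< n$. Let $Y_i$ be the union of the images of the $Z_j$ under all arrows $j \to i$, and let $\widetilde{Y}_i = \pi_i^{-1}(Y_i)$. We obtain a diagram of acyclic squares
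\begin{equation} \label{square}
\begin{array}{ccc}
\widetilde{Y} & \rightarrow & M \\
\downarrow & & \downarrow \\
Y & \rightarrow & X
\end{array}
\end{equation}
in which all the $Y_i$ and $\widetilde{Y}_i$ have dimension $< n$.

By induction, the diagram $\widetilde{Y} \to Y$, of type $I \times \{0<1\}$, has a resolution $B$, of type $I \times \{0<1\} \times \square$. Let $\widehat{X}$ be obtained from $B$ by replacing the last edge $\widetilde{Y} \to Y$ with $M \to X$, the incoming arrows being composed with the inclusions. We claim that it is a resolution of $X$, with cube $\{0<1\} \times \square$.

Only the third condition needs proof. View the morphism $B_i \to \widehat{X}_i$ as a cube $D$ of type $\{0<1\}^2 \times \square$. The square of $D$ over $t \in \square$ is \eqref{square}, and the square over any other vertex has two opposite sides that are identities. All these squares have acyclic simple complexes under $E$, so $\s E(D)$ is acyclic. Now $\s E(D)$ is the cone of $\s E(B_i) \to \s E(\widehat{X}_i)$, and $\s E(B_i)$ is acyclic because $B$ is a resolution. Hence $\s E(\widehat{X}_i)$ is acyclic.
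\end{proof}

\begin{prop} \label{ext_compact} Let $E$ and $F$ be acyclic rectified functors $\Comp \to \Ho \A$. Every morphism $\theta$ between their restrictions to $\V$ extends uniquely to a morphism $E \to F$. If $\theta$ is an isomorphism, so is its extension.
\end{prop}

\begin{proof} Let $\widehat{X}$ be a resolution of a diagram $X$ of type $I$. Then $\varepsilon : \s E(\widehat{X}^\circ) \to E(X)$ is an isomorphism of $\Ho(\A^I)$, and likewise for $F$. Put
$$\theta[\widehat{X}] := \varepsilon \circ \s \theta_{\widehat{X}^\circ} \circ \varepsilon^{-1} : E(X) \longrightarrow F(X).$$
This is an isomorphism if $\theta$ is one. It has three properties.
\begin{itemize}
\item[(a)] It commutes with changes of the index category $I$, by construction.
\item[(b)] If a morphism $E(\widehat{X}) \to F(\widehat{X})$ restricts to $\theta_{\widehat{X}^\circ}$, then its restriction to $I \times \{t\}$ is $\theta[\widehat{X}]$. This is the naturality of $\varepsilon$.
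\item[(c)] If $X$ lies in $\V$, then $\theta[\widehat{X}] = \theta_X$. Indeed, $\widehat{X}$ then lies in $\V$, and (b) applies to $\theta_{\widehat{X}}$.
\end{itemize}
By (b), any extension of $\theta$ takes the value $\theta[\widehat{X}]$ on $X$. This proves uniqueness.

Let $\widehat{X}_1$ and $\widehat{X}_2$ be two resolutions of $X$. Glue their cubes at the terminal vertices to get an ordered set $J$, so that the two resolutions form one diagram $Z$ of type $I \times J$. Choose a resolution $\widehat{Z}$ of $Z$. By (a) and (c), the morphism $\theta[\widehat{Z}]$ restricts to $\theta$ on $\widehat{X}_1^\circ$ and on $\widehat{X}_2^\circ$. By (b), its restriction to $I \times \{t\}$ equals both $\theta[\widehat{X}_1]$ and $\theta[\widehat{X}_2]$.

So $\theta_X := \theta[\widehat{X}]$ is well defined. It extends $\theta$ by (c), and it commutes with changes of index category by (a). Finally, view a morphism $f : X' \to X$ as a diagram of type $I \times \{0<1\}$. The value of $\theta$ on this diagram restricts to $\theta_{X'}$ and $\theta_X$, which gives $\theta_X \circ E(f) = F(f) \circ \theta_{X'}$.
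\end{proof}

\subsection{Arbitrary varieties}

Let $E$ and $F$ be additive rectified functors $\Sch \to \Ho \A$. Let $\theta$ be a morphism between them, defined on $\Comp$ or on $\Sch$. For a diagram of pairs $(X,Y)$ on which $\theta$ is defined, put
$$\theta^{X,Y} := \alpha \circ \s \theta_{Y \to X} \circ \alpha^{-1} : E(X \setminus Y) \longrightarrow F(X \setminus Y).$$
This is natural for morphisms of diagrams of pairs and commutes with changes of index category. By our normalisation of $\alpha$, we have $\theta^{X,\emptyset} = \theta_X$.

\begin{prop} \label{ext_open} A morphism $\theta$ defined on $\Comp$ has a unique extension to $\Sch$ such that $\theta_{X \setminus Y} = \theta^{X,Y}$ for all diagrams of compact pairs. If $\theta$ is an isomorphism, so is its extension.
\end{prop}

\begin{proof} Let $f : U' \to U$ be a morphism of diagrams, with compactifications $(X',Y')$ and $(X,Y)$. Let $(X'',Y'')$ be the compactification of $U'$ given by lemma \ref{compactif}. Naturality gives
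$$\theta^{X'',Y''} = \theta^{X',Y'} \qquad \text{and} \qquad \theta^{X,Y} \circ E(f) = F(f) \circ \theta^{X'',Y''}.$$
For $f = \mathrm{id}$, this shows that $\theta_U := \theta^{X,Y}$ does not depend on the compactification. For general $f$, it shows that $\theta_U$ is natural. The other assertions follow from the formula.
\end{proof}

The next lemma removes the condition involving $\alpha$ from the uniqueness. Let $i_0, i_\infty : U \to U \times \PP^1$ be the sections at $0$ and $\infty$, where $G$ acts trivially on $\PP^1$.

\begin{lem} \label{automatic} Suppose that $E(i_0) = E(i_\infty)$ for every diagram $U$. Then every morphism $\theta : E \to F$ on $\Sch$ satisfies $\theta_{X \setminus Y} = \theta^{X,Y}$ for all diagrams of pairs.
\end{lem}

\begin{proof} Put $U = X \setminus Y$ and
$$V = (X \times \PP^1) \setminus (Y \times \{0\}), \qquad W = Y \times (\PP^1 \setminus \{0\}).$$
Then $(V,W)$ is a diagram of pairs with $V \setminus W = U \times \PP^1$. The fibres over $\infty$ and $0$ give morphisms of pairs $(X,Y) \to (V,W)$ and $(U,\emptyset) \to (V,W)$, which induce $i_\infty$ and $i_0$. Let $q : U \times \PP^1 \to U$ be the projection. By naturality,
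$$\theta^{X,Y} = F(q) \circ \theta^{V,W} \circ E(i_\infty) = F(q) \circ \theta^{V,W} \circ E(i_0) = \theta^{U,\emptyset} = \theta_U. \qedhere$$
\end{proof}

\section{Equivariant weight filtration} \label{sect_equiv}

In this section, we apply group homology to the weight complex and prove the main theorem.

\subsection{The functor $L$}

Fix a projective resolution $\Lambda_*$ of $\ZZ$ over $\ZZ[G]$. For a bounded complex $K_*$ of $\ZZ_2[G]$-modules, let $L(K_*)$ be the total complex of $(\Hom_G(\Lambda_{-a}, K_b))_{a,b}$. It is bounded above, and each degree involves finitely many terms. Since the $\Lambda_a$ are projective, $L$ is exact and preserves acyclic complexes. It also commutes with mapping cones. Applying $L$ to each term of a filtration therefore gives a functor $L : \mathcal{C}^G \to \mathcal{C}_-$ that preserves quasi-isomorphisms and commutes with $\s$.

\begin{de} For a $G$-variety $X$, put
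$$C^G_*(X) := L(C_*(X)), \qquad \mathcal{F}^{can} C^G_*(X) := L(F^{can} C_*(X)), \qquad \Omega C^G_*(X) := L(\W C_*(X)).$$
The homology of $C^G_*(X)$ is the equivariant homology $H_*(X;G)$, and $\Omega C^G_*(X)$ is the equivariant weight complex of $X$.
\end{de}

\subsection{Equivariant weight complex}

\begin{theo} \label{main} The functor $\Omega C^G_* : \Sch \to \Ho \mathcal{C}_-$ is rectified and has the following properties.
\begin{enumerate}
\item Extension: on compact nonsingular $G$-varieties, and in particular on $\V$, it is isomorphic to $\mathcal{F}^{can} C^G_*$.
\item Acyclicity: it takes every acyclic square to a square with acyclic simple filtered complex.
\item Additivity: for every pair $(X,Y)$, the simple filtered complex of $\Omega C^G_*(Y) \to \Omega C^G_*(X)$ is naturally isomorphic to $\Omega C^G_*(X \setminus Y)$.
\end{enumerate}
Let $F : \Sch \to \Ho \mathcal{C}_-$ be any acyclic and additive rectified functor whose restriction to $\V$ is identified with $\mathcal{F}^{can} C^G_*$. Then there is a unique isomorphism $\Omega C^G_* \to F$ compatible with the identifications on $\V$.

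The same statements hold for $\W C_*$, with $\mathcal{C}^G$ and $F^{can} C_*$ in place of $\mathcal{C}_-$ and $\mathcal{F}^{can} C^G_*$.
\end{theo}

\begin{proof} The functor $E = \Omega C^G_*$ factors through $\mathcal{C}_-$, so it is rectified. Properties 1 to 3 follow by applying $L$ to theorem \ref{th_W}.

Given $F$, the identifications define an isomorphism from $E$ to $F$ on $\V$. By propositions \ref{ext_compact} and \ref{ext_open}, it extends to an isomorphism on $\Sch$, and only one extension commutes with $\alpha$ on compact pairs. By lemma \ref{automatic}, every extension commutes with $\alpha$, provided that $E(i_0) = E(i_\infty)$.

To prove this equality, consider the additive functor $U \mapsto E(U \times \PP^1)$. Both $E(i_0)$ and $E(i_\infty)$ are morphisms from $E$ to this functor, and they commute with $\alpha$. By the uniqueness in propositions \ref{ext_compact} and \ref{ext_open}, it is enough to compare them on $\V$, where $E$ is $L(F^{can} C_*)$. Let $[0,\infty]$ be the positive half of $\PP^1(\RR)$. The map $c \mapsto c \times [0,\infty]$ is a natural equivariant chain homotopy between $(i_0)_*$ and $(i_\infty)_*$ on $C_*$. It preserves the canonical filtration because it raises the degree. It thus induces a filtered homotopy after applying $L$. Filtered homotopic morphisms of diagrams are equal in the localised category, as one sees with the mapping cylinder. So $E(i_0) = E(i_\infty)$.

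For $\W C_*$, omit $L$ in this proof.
\end{proof}

\begin{rem} By the last statement, $\W C_*$ is the weight complex with action of \cite{Pri-CA}, and for $G$ trivial it is the weight complex of \cite{MCP}. So $\Omega C^G_*$ is the functor defined in \cite{Pri}, and theorem \ref{main} contains \cite{Pri} Theorem 3.16.
\end{rem}

\begin{cor} Let $X$ be a $G$-variety of dimension $d$. The homology of $\Omega C^G_*(X)$ is naturally isomorphic to $H_*(X;G)$. This gives, for every $k \in \ZZ$, a filtration
$$0 = \Omega_{-d-1} H_k(X;G) \subset \Omega_{-d} H_k(X;G) \subset \cdots \subset \Omega_0 H_k(X;G) = H_k(X;G),$$
functorial for equivariant proper morphisms.
\end{cor}

\begin{proof} Give both $\Omega C^G_*$ and $C^G_*$ the trivial filtration. They are additive, the second by \eqref{ses_chains}, and they are isomorphic on $\V$. By propositions \ref{ext_compact} and \ref{ext_open}, they are isomorphic on $\Sch$. We define $\Omega_p H_k(X;G)$ as the image of $H_k(L(\W_p C_*(X)))$, and the bounds follow from \eqref{bounds} and definition \ref{def_W}.
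\end{proof}

\end{document}
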